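\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\usepackage[textwidth=16.0cm,textheight=21.0cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}
\title[$C^{1,\alpha}$ estimates for the $2$-Hessian equation]
{Short proofs of $C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ estimates for the $2$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lyu's theorem that, for $2$-admissible solutions of the $2$-Hessian equation with density bounded above, a $W^{2,1+\varepsilon}$ bound implies an interior $C^{1,\alpha}$ bound with $\alpha=\varepsilon/(n+\varepsilon)$.
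The proof counts the balls needed to cover a single ABP contact set.
We also reprove Lyu's two global theorems on strictly mean convex $C^{2,\beta}$ domains, without differentiating the equation or solving any auxiliary Hessian equation.
The global passage from $W^{2,1+\varepsilon}$ to $C^{1,\alpha}$ turns out to need no positive lower bound on the density.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a priori estimates for the equation
\begin{equation}\label{eq:interior}
\sigma_2\big[D^2u\big]=f\quad\text{in }B_2\subset\mathbb R^n,\quad n\geq2,
\end{equation}
and, on a bounded domain $\Omega\subset\mathbb R^n$, for the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\sigma_2\big[D^2u\big]=f&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For a symmetric matrix $A$ with Frobenius norm $|A|$, the operator and its G{\aa}rding cone are
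\[
\sigma_2[A]:=\tfrac12\big((\tr A)^2-|A|^2\big),\quad
\Gamma_2:=\{A:\ |A|<\tr A\}.
\]
We call a $C^2$ function $2$-admissible when its Hessian takes values in $\Gamma_2$.
This cone is convex, and $\sigma_2^{1/2}$ is concave on it \cite{CNS}.

For strictly convex solutions of the Monge-Amp\`ere equation with density between positive constants, the interior $C^{1,\alpha}$ estimate is due to Caffarelli \cite{Caff}, and the $W^{2,1+\varepsilon}$ estimate to De Philippis-Figalli-Savin \cite{DFS} and Schmidt \cite{Schmidt}.
Savin-Zhang \cite{SZ} carried the former to the boundary for $C^{2,\beta}$ data.
For \eqref{eq:interior} with a sufficiently regular density, Urbas \cite{Urbas} deduced a gradient H\"older bound from a $W^{2,p}$ bound with $p$ large in terms of $n$.
For $f=1$, Mooney \cite{Mooney} deduced a Hessian bound when $p>2$.
Hessian estimates in all dimensions, with no integrability hypothesis, were then found by Li-Wu \cite{LiWu}, Chen-Zhou-Zhu \cite{CZZ}, and Hung-Liu-Trudinger \cite{HLT} for positive constant, H\"older, and Dini densities, respectively.

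For densities that are only bounded above, Lyu \cite[Theorem~1.1]{Lyu} proved the following theorem.
Our main purpose is to give a simpler proof of it.
We state it with the linear dependence that this proof yields.

\begin{theorem}\label{thm:main}
Suppose that $u\in C^2(B_2)$ is $2$-admissible and solves \eqref{eq:interior}, where $0<f\leq\Lambda$.
Let $\varepsilon>0$ and $\alpha:=\varepsilon/(n+\varepsilon)$. Then
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\leq C\big(\sqrt\Lambda+\|u\|_{L^\infty(B_2)}+\|\Delta u\|_{L^{1+\varepsilon}(B_2)}\big),
\]
where $C$ depends only on $n$ and $\varepsilon$.
\end{theorem}

We keep the outline of \cite{Lyu}.
At the worst point and scale $h$, where $u$ deviates from an affine function by $a$, an ABP argument shows that the local averages of $\Delta u$ are at least $ca/h^2$ on a set of volume $cr^{n-1}h$, for a radius $r\gg h$.
In \cite{Lyu}, the power $n-1$ comes from singling out a direction.
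One averages along it, proves transverse ellipticity for the averaged Hessian, maximizes along it, and applies Alexandrov's theorem and ABP to the resulting semiconvex function of $n-1$ variables.

We need none of these steps.
We apply ABP in $\mathbb R^n$ to the $C^2$ function $\phi=b|x|^2+u-u_h$, where $u_h$ is the ball average and $b=a/r^2$.
On the contact set, the equation bounds all eigenvalues of $D^2\phi$ but one, so $\det D^2\phi\leq Cb^{n-1}\Delta\phi$.
The remaining factor is linear in $\phi$ and can be integrated over each ball of radius $2h$.
It follows that $c(r/h)^{n-1}$ such balls are needed to cover the contact set.
The linearized operator is used on a contact set as in Mooney \cite{Mooney}, and estimating the gradient image one small piece at a time is familiar from Caffarelli-Silvestre \cite{CS}.

We also reprove the other two theorems of \cite{Lyu}.
For these we assume that
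\begin{equation}\label{eq:data}
0<\beta\leq\tfrac13,\quad \partial\Omega\in C^{2,\beta},\quad \varphi\in C^{2,\beta}(\partial\Omega),\quad
\kappa_1+\dots+\kappa_{n-1}\geq h_0>0,
\end{equation}
where the principal curvatures $\kappa_i$ of $\partial\Omega$ are positive for a ball.
Data with a larger H\"older exponent satisfy \eqref{eq:data} with $\beta=1/3$.
The domain enters the constants through $h_0$, its diameter, and the width of a collar together with the $C^{2,\beta}$ norm of the distance function there.

\begin{theorem}\label{thm:global}
Assume \eqref{eq:data}. Suppose that $u\in C^2(\overline\Omega)$ is $2$-admissible and solves \eqref{eq:dirichlet}, where $0<f\leq\Lambda$.
Let $\varepsilon>0$ and $\alpha:=\min\{\varepsilon/(n+\varepsilon),\beta/2\}$. Then
\[
\|u\|_{C^{1,\alpha}(\overline\Omega)}\leq C\big(1+\|\Delta u\|_{L^{1+\varepsilon}(\Omega)}\big),
\]
where $C$ depends only on $n$, $\Lambda$, $\varepsilon$, $\beta$, $\Omega$, and $\|\varphi\|_{C^{2,\beta}(\partial\Omega)}$.
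\end{theorem}

This contains \cite[Theorem~1.2]{Lyu}, which also assumes $f\geq\lambda>0$ and caps the exponent at $1/(12n+1)$ instead of $1/6$.

\begin{theorem}\label{thm:sobolev}
In the setting of Theorem~\ref{thm:global}, suppose also that $f\geq\lambda>0$.
Let $\gamma:=\min\{\beta/2,\lambda/(2\Lambda)\}$ and $\varepsilon:=\gamma^2/16$. Then
\[
\|u\|_{C^{1,\gamma}(\overline\Omega)}+\|u\|_{W^{2,1+\varepsilon}(\Omega)}\leq C,
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\beta$, $\Omega$, and $\|\varphi\|_{C^{2,\beta}(\partial\Omega)}$.
\end{theorem}

This contains \cite[Theorem~1.3 and Corollary~1.5]{Lyu}, with exponents independent of $n$.
The global proofs in \cite{Lyu} solve two auxiliary fully nonlinear Dirichlet problems and require boundary and Pogorelov-type Hessian estimates for them.
We use instead one explicit barrier, the three-point maximum principle of \cite{HLT}, and the obstacle problem for the Laplacian.
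The purely interior counterpart of Theorem~\ref{thm:sobolev}, obtained independently in \cite[Corollary~1.4 and Appendix~A]{Lyu} and by He \cite{He}, is neither used nor reproved here.

Section~\ref{sec:interior} proves Theorem~\ref{thm:main} and can be read on its own.
Theorems~\ref{thm:global} and~\ref{thm:sobolev} are proved in Sections~\ref{sec:boundary} and~\ref{sec:sobolev}.

\section{From \texorpdfstring{$W^{2,1+\varepsilon}$}{W2,1+epsilon} bounds to interior \texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimates}\label{sec:interior}

For symmetric matrices $A,H$, put
\[
T[A]:=(\tr A)I-A,\quad \langle A,H\rangle:=\tr(T[A]H)=\tr A\tr H-\tr(AH).
\]
Then $\sigma_2[A+H]=\sigma_2[A]+\langle A,H\rangle+\sigma_2[H]$ and $\langle A,A\rangle=2\sigma_2[A]$.
By Cauchy-Schwarz,
\begin{equation}\label{eq:cone}
\langle A,H\rangle\geq(\tr A-|A|)\tr H\geq\frac{\sigma_2[A]}{\tr A}\tr H\geq0
\quad(A\in\Gamma_2,\ H\in\overline\Gamma_2).
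\end{equation}
Nonnegative matrices belong to $\overline\Gamma_2$.
If $H\geq0$ has second largest eigenvalue $\rho$, then $H\geq\rho(e_1\otimes e_1+e_2\otimes e_2)$ in a suitable orthonormal basis.
Since $A_{11}+A_{22}\leq\sqrt2|A|$, we obtain
\begin{equation}\label{eq:second}
\langle A,H\rangle\geq\rho(2\tr A-A_{11}-A_{22})\geq\tfrac12\rho\tr A\quad(A\in\Gamma_2).
\end{equation}
This expresses the known fact that $T[A]$ has at most one small eigenvalue; see Lin-Trudinger \cite{LT}.

For a subharmonic $C^2$ function $u$, let $u_h(x)$ be its mean over $B_h(x)$, and set $w_h:=u_h-u$.
The divergence theorem gives
\[
\partial_hu_h(x)=\frac1{2h|B_h|}\int_{B_h}(h^2-|y|^2)\Delta u(x+y)\,dy.
\]
Hence $w_h\geq0$, and integration from $h/2$ to $h$ yields, with dimensional constants,
\begin{equation}\label{eq:means}
ch^{2-n}\int_{B_{h/4}(x)}\Delta u\leq w_h(x)-w_{h/2}(x)\leq Ch^2\Delta u_h(x).
\end{equation}

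The equation enters the proof of Theorem~\ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:key}
Let $u\in C^2(\overline D)$ be $2$-admissible with $\sigma_2[D^2u]\leq1$ in a domain $D$.
Let $h,r>0$, and let $U\subset B_r(x_0)$ be an open set containing $x_0$ such that $B_h(x)\subset D$ for all $x\in\overline U$.
Suppose that $a:=w_h(x_0)\geq rh$ and
\[
w_{h/2}\leq\frac{3a}4\quad\text{in }U,\qquad
w_h\leq\frac a2+\frac a{r^2}|x-x_0|^2\quad\text{on }\partial U.
\]
Then, for every $\varepsilon>0$,
\[
\int_D(\Delta u)^{1+\varepsilon}\geq c(n,\varepsilon)\Big(\frac a{h^2}\Big)^{1+\varepsilon}r^{n-1}h.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$, and put $b:=a/r^2$ and $\phi:=b|x|^2-w_h$.

\smallskip\noindent
\emph{Step 1. The contact set.}
Let $\mathcal C$ consist of the points that minimize $\phi(x)-q\cdot x$ over $\overline U$ for some $|q|\leq br/8$.
Since $\phi(0)=-a$, we have $\phi\leq-7a/8$ on $\mathcal C$, whereas $\phi\geq-a/2$ on $\partial U$.
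Thus $\mathcal C$ is a compact subset of $U$, $D\phi(\mathcal C)=\overline B_{br/8}$, and $D^2\phi\geq0$ on $\mathcal C$.
Moreover, $w_h-w_{h/2}\geq a/8$ on $\mathcal C$, so \eqref{eq:means} gives
\begin{equation}\label{eq:large}
\Delta u_h\geq ca/h^2\quad\text{on }\mathcal C.
\end{equation}

\smallskip\noindent
\emph{Step 2. The Jacobian.}
At a point of $\mathcal C$, let $\rho$ be the second largest eigenvalue of
$D^2\phi=2bI+D^2u-D^2u_h$.
If $\Delta u\leq\Delta u_h$, then $\rho\leq\Delta\phi\leq2nb$.
Otherwise, \eqref{eq:large} and $a\geq rh$ give $b\Delta u\geq c$.
As $D^2u_h\in\Gamma_2$ by convexity, \eqref{eq:second} and \eqref{eq:cone} then show that
\[
\tfrac12\rho\Delta u\leq\langle D^2u,D^2\phi\rangle\leq2(n-1)b\Delta u+2\sigma_2[D^2u]\leq Cb\Delta u.
\]
In both cases $\rho\leq Cb$, and therefore
\begin{equation}\label{eq:jacobian}
\det D^2\phi\leq Cb^{n-1}\Delta\phi\quad\text{on }\mathcal C.
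\end{equation}

\smallskip\noindent
\emph{Step 3. Counting balls.}
Adding the minimizing inequalities at $x,y\in\mathcal C$ gives $(D\phi(x)-D\phi(y))\cdot(x-y)\geq0$.
So, on any line $L$ parallel to $e_i$, the restriction of $\phi_i$ to $\mathcal C\cap L$ extends to a nondecreasing function with values in $[-br/8,br/8]$.
The derivative of this extension equals $\phi_{ii}$ almost everywhere on $\mathcal C\cap L$, whence $\int_{\mathcal C\cap L}\phi_{ii}\leq br/4$.
By Fubini's theorem,
\begin{equation}\label{eq:oneball}
\int_{\mathcal C\cap B_{2h}(z)}\Delta\phi\leq Cbrh^{n-1}\quad\text{for every }z.
\end{equation}
Choose a maximal family of disjoint balls $B_h(z_1),\dots,B_h(z_N)$ centered in $\mathcal C$.
The doubled balls cover $\mathcal C$, so the area formula, \eqref{eq:jacobian}, and \eqref{eq:oneball} give
\[
c(br)^n\leq\int_{\mathcal C}\det D^2\phi\leq CNb^nrh^{n-1}.
\]
Thus $N\geq c(r/h)^{n-1}$.
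By \eqref{eq:large} and Jensen's inequality, each $B_h(z_j)$ contributes at least $c(a/h^2)^{1+\varepsilon}h^n$ to the integral of $(\Delta u)^{1+\varepsilon}$.
Summing over $j$ completes the proof.
\end{proof}

To return from $w_h$ to the gradient, we recall a standard potential estimate.

\begin{lemma}\label{lem:morrey}
Let $0<\alpha<1$, and let $u\in C^2(B_{2R})$ be subharmonic with $w_h\leq Kh^{1+\alpha}$ in $B_R$ for $0<h\leq R$. Then
\[
R^{-\alpha}\|Du\|_{L^\infty(B_{R/4})}+[Du]_{C^\alpha(B_{R/4})}
\leq C(n,\alpha)\big(K+R^{-1-\alpha}\|u\|_{L^\infty(B_R)}\big).
\]
\end{lemma}

\begin{proof}
Scale to $R=1$ and put $d\mu:=\mathbf 1_{B_{1/2}}\Delta u\,dx$.
By \eqref{eq:means}, $\mu(B_t(x))\leq CKt^{n-1+\alpha}$ for $x\in B_{1/2}$ and $t\leq1/4$, and by covering for all $t>0$.
Summation over dyadic annuli gives
\[
\int_{B_t(x)}\frac{d\mu(z)}{|x-z|^{n-1}}+t\int_{\mathbb R^n\setminus B_t(x)}\frac{d\mu(z)}{|x-z|^n}\leq CKt^\alpha.
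\]
Let $V$ be the Newtonian potential of $\mu$.
Taking $t=1$ gives $|V|+|DV|\leq CK$ in $B_{1/2}$, and splitting the integral at $t=2|x-y|$ gives $|DV(x)-DV(y)|\leq CK|x-y|^\alpha$.
Since $u-V$ is harmonic in $B_{1/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After dividing $u$ by $\sqrt\Lambda$, we have $\Lambda=1$. Set
\[
K:=\sup\big\{(1-|x|)^nh^{-1-\alpha}w_h(x):\ x\in B_1,\ 0<h\leq1/2\big\}.
\]
As $w_h\leq h^2\|D^2u\|_{L^\infty(B_{3/2})}$, the supremum is attained at some $(x_0,h)$.
Suppose that $K\geq1$, and put
\[
\delta:=1-|x_0|,\quad r:=\frac{\delta h^\alpha}{4n},\quad a:=w_h(x_0)=K\delta^{-n}h^{1+\alpha}\geq rh.
\]
On $\overline B_r(x_0)$ we have $(1-|x|)^n\geq\frac34\delta^n$, so maximality gives $w_h\leq4a/3$ and $w_{h/2}\leq2a/3$.
Lemma~\ref{lem:key} with $U=B_r(x_0)$ yields
\[
\int_{B_{3/2}}(\Delta u)^{1+\varepsilon}
\geq cK^{1+\varepsilon}\delta^{-1-n\varepsilon}h^{\alpha(n+\varepsilon)-\varepsilon}\geq cK^{1+\varepsilon}.
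\]
In all cases, therefore, $K\leq1+C\|\Delta u\|_{L^{1+\varepsilon}(B_2)}$.
Now apply Lemma~\ref{lem:morrey} with $R=1/4$ around each point of $B_{1/2}$.
\end{proof}

\section{Global \texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimates}\label{sec:boundary}

Call a $2$-admissible function $W$ a \emph{strict subsolution} if $\sigma_2[D^2W]>\Lambda$.
By \eqref{eq:cone}, adding an element of $\overline\Gamma_2$ to a matrix in $\Gamma_2$ does not decrease $\sigma_2$.
Hence a strict subsolution remains one when a $2$-admissible function is added.
For the same reason, $W-u$ has no interior maximum if $\sigma_2[D^2u]\leq\Lambda$; we refer to this as comparison.

\subsection{The gradient bound}

The following bound is known; see He \cite[Theorem~1.1]{He}.
We include a proof by the two-point method of Ishii-Lions \cite{IL}, in the reflected form used in \cite[Lemma~3.2]{He}.

\begin{lemma}\label{lem:gradient}
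If $u\in C^2(\overline B_r)$ is $2$-admissible with $\sigma_2[D^2u]\leq\Lambda$ in $B_r$, then
\[
|Du(0)|\leq\frac{8n}r\osc_{B_r}u+r\sqrt\Lambda.
\]
\end{lemma}

\begin{proof}
Scale to $r=1$. Put $\kappa:=4\osc u$, $\mu:=2n\kappa+\sqrt\Lambda$, and $\omega(\ell):=\mu(\ell-\ell^2/2)$.
It suffices to show that
\[
u(x)-u(y)-\omega(|x-y|)-\kappa|x|^2\leq0\quad\text{for }|x|\leq\tfrac12,\ |x-y|\leq\tfrac12.
\]
A positive maximum would be interior, with $x\neq y$.
There, let $e:=(x-y)/|x-y|$, $\mathcal R:=I-2e\otimes e$, and $X:=D^2u(x)$.
Moving $x$ along $e$ gives $X_{ee}\leq2\kappa-\mu$.
The variation $(x+\xi,y+\mathcal R\xi)$ changes $|x-y|$ by exactly $2\xi\cdot e$, and gives
\[
\mathcal RD^2u(y)\mathcal R\geq X+H,\quad H:=4\mu\,e\otimes e-2\kappa I.
\]
Here $\tr H>0$, $\langle X,H\rangle\geq-4\mu X_{ee}$, and $\sigma_2[H]\geq-8(n-1)\kappa\mu$.
Thus $\sigma_2[X+H]\geq4\mu(\mu-2n\kappa)>\Lambda$ and $X+H\in\Gamma_2$.
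This forces $\sigma_2[D^2u(y)]>\Lambda$, a contradiction.
\end{proof}

\subsection{Boundary estimates}

For the rest of this section, $u$ and the constants are as in Theorem~\ref{thm:global}.
Subharmonicity and comparison with a quadratic give $|u|\leq C$.
Let $d$ be the signed distance to $\partial\Omega$, positive inside.
In a fixed collar, $d\in C^{2,\beta}$, and we write
\[
\nu:=Dd,\quad S:=-D^2d,\quad \tr'H:=\tr H-H_{\nu\nu}=\langle H,\nu\otimes\nu\rangle.
\]
In the inner half of the collar, $\tr'S=\tr S\geq h_0$ by \cite[Lemma~14.17]{GT}, and $\tr'D^2u\geq0$ by \eqref{eq:cone}.

Place the origin at any boundary point, with $\nu(0)=e_n$.
Put $\theta:=\min\{1,h_0\}/(4n)$. For a large constant $A_0$ and $0<\delta\leq1$, define
\[
\psi_\delta:=-\delta d+\frac{A_0}\delta d^2-\theta\delta|x|^2,\quad
G_\delta:=\Big\{x\in\Omega:\ d+|x|^2<\frac{\delta^2}{4A_0}\Big\}.
\]
This is a rescaled form of the usual barrier of \cite{CNS}; a related boundary layer appears in \cite[Section~2.2]{Lyu}.
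We have
\[
D^2\psi_\delta=\Big(\delta-\frac{2A_0d}\delta\Big)S-2\theta\delta I+\frac{2A_0}\delta\,\nu\otimes\nu,
\]
and the coefficient of $S$ lies in $[\delta/2,\delta]$ on $\overline G_\delta$.
Hence, on this set,
\begin{equation}\label{eq:barrier}
\theta\delta(d+|x|^2)\leq-\psi_\delta\leq\delta(d+|x|^2),\quad
\tr'D^2\psi_\delta\geq2\theta\delta,\quad \Delta\psi_\delta\geq1.
\end{equation}
We fix $A_0$ so large that, for every $N\geq1$ and on any open subset of $G_\delta$,
\begin{equation}\label{eq:strict}
|D^2W|\leq N,\quad\tr'D^2W\geq-N\theta\delta
\quad\Longrightarrow\quad W+N\psi_\delta\text{ is a strict subsolution}.
\end{equation}
This is possible because the Hessian of $W+N\psi_\delta$ is $N(E+2A_0\delta^{-1}\nu\otimes\nu)$, where $\tr'E\geq\theta\delta$ and $|E|\leq C_0$ with $C_0$ independent of $A_0$.
For large $A_0$ its trace is positive, and its $\sigma_2$ is at least $N^2(2A_0\theta-C_0^2)>\Lambda$.

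\begin{proposition}\label{prop:boundary}
We have $|Du|\leq C$ and
\begin{equation}\label{eq:boundary}
|Du(x)-Du(y)|\leq C\big(|x-y|+d(x)\big)^{\beta/2}\quad(x,y\in\overline\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Extend $\varphi$ to $\Phi\in C^{2,\beta}(\mathbb R^n)$ with controlled norm. Put $v:=u-\Phi$ and $g(s):=v(se_n)$.

\smallskip\noindent
\emph{Step 1. The Lipschitz bound.}
For a large fixed $N$, the function $\Phi+N\psi_1$ is a strict subsolution, $\Phi-N\psi_1$ is superharmonic, and $|v|\leq-N\psi_1$ on $\partial G_1$.
The last inequality therefore holds in $G_1$, and $|g(s)|\leq Cs$.
Since the origin was arbitrary, $|v|\leq Cd$ in $\Omega$.
Lemma~\ref{lem:gradient} on $B_{d(x)}(x)$ now gives $|Du|\leq C$.
In particular, the zero extension of $v$ to $\mathbb R^n$ has Lipschitz constant at most $C$.

\smallskip\noindent
\emph{Step 2. Tangential directions.}
Let $t>0$ be small and put $\delta:=t^\beta$, so that $t\leq\delta^3$. We claim that
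\begin{equation}\label{eq:tangential}
|v(x)-g(d(x))|\leq C\delta d(x)\quad(x\in\overline\Omega,\ |x|\leq t).
\end{equation}
We compare $u$ with a rigidly moved copy of itself, a finite version of the tangential differentiation in \cite{CNS,ITW}.
For $z\in\partial\Omega$ with $|z|\leq2t$, let $\Theta x:=z+Ox$, where $O$ is a rotation with $Oe_n=\nu(z)$ and $|O-I|\leq Ct$.
On a fixed ball containing $G_1$, we have $|\Theta x-x|\leq Ct$, so $d\circ\Theta-d$ and $\Phi\circ\Theta-\Phi$ have Hessians bounded by $C\delta$.
The first function vanishes at the origin together with its gradient.
Thus, for an affine function $l$,
\begin{equation}\label{eq:motion}
|d\circ\Theta-d|+|\Phi\circ\Theta-\Phi-l|\leq C\delta|x|^2.
\end{equation}

Put $\widetilde u:=u\circ\Theta-l$ and $G:=G_\delta\cap\Theta^{-1}\Omega$, and let $x\in\partial G$.
If $d(x)=0$ or $d(\Theta x)=0$, then \eqref{eq:motion} and $|v|\leq Cd$ give $|v(\Theta x)-v(x)|\leq C\delta|x|^2$.
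Otherwise $d+|x|^2=\delta^2/(4A_0)$, and $|v(\Theta x)-v(x)|\leq Ct\leq C\delta^3$.
By \eqref{eq:barrier} and \eqref{eq:motion}, $|\widetilde u-u|\leq-N\psi_\delta$ on $\partial G$ for a fixed $N\geq1$.
Both $u+N\psi_\delta$ and $\widetilde u+N\psi_\delta$ are strict subsolutions, by \eqref{eq:strict} with $W=0$.
Comparison extends the inequality to $G$.
Evaluating at $se_n\in G$, $0<s\leq t$, we find $|v(z+s\nu(z))-g(s)|\leq C\delta s$.
This proves \eqref{eq:tangential}.

\smallskip\noindent
\emph{Step 3. The normal direction.}
With $\tau:=\theta t^2/4$, we show that
\begin{equation}\label{eq:normal}
|g(\tau)-g'(0)\tau|\leq C\delta\tau\leq C\tau^{1+\beta/2}.
\end{equation}
Adding a bounded multiple of $d$ to $\Phi$ affects neither \eqref{eq:tangential} nor \eqref{eq:normal}.
So in this step we may assume that $\tr'D^2\Phi(0)=0$, and then $|\tr'D^2\Phi|\leq C\delta$ on
\[
Q:=\{|x|\leq t,\ 0\leq d\leq\tau\}\subset\overline G_\delta.
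\]

First we check that the slope $q:=g(\tau)/\tau$ satisfies $q\leq C\delta$.
Maximize $Y:=v+N\psi_\delta$ over $Q$, where $N$ is a large constant, so that $\tr'D^2Y>0$.
If $|x|=t$, then \eqref{eq:tangential} gives
\[
Y(x)-Y(d(x)e_n)\leq C\delta\tau-N\theta\delta(t^2-\tau^2)<0.
\]
At a maximum with $|x|<t$ and $d>0$, we would have $DY=\mu\nu$ with $\mu\geq0$.
Then $Y-\mu d$ would be critical there and maximal along a level surface of $d$.
This would give $\tr'D^2Y+\mu\tr S\leq0$, which is impossible.
So the maximum lies on $\partial\Omega$, where $Y\leq0$.
Now $Y(\tau e_n)\leq0$ gives $q\leq2N\delta$.

Since also $|q|\leq C$, the function $W:=\Phi+qd$ satisfies $|D^2W|\leq C$ and $\tr'D^2W\geq-C\delta$ on $Q$.
For a large constant $N_0$, set
\[
m:=\max_{0\leq s\leq\tau}|g(s)-qs|,\quad N_1:=N_0+\frac m{\theta\delta t^2}.
\]
By \eqref{eq:tangential}, $|u-W|\leq C\delta d+m$ on $Q$, and the term $m$ can be omitted where $d=0$ or $d=\tau$.
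Hence $|u-W|\leq-N_1\psi_\delta$ on $\partial Q$.
As $W+N_1\psi_\delta$ is a strict subsolution and $W-N_1\psi_\delta$ is superharmonic, the same bound holds in $Q$.
On the $e_n$-axis it implies
\[
|g(s)-qs|\leq2N_1\delta s=\Big(2N_0\delta+\frac m{2\tau}\Big)s\quad(0\leq s\leq\tau).
\]
Maximizing in $s$ gives $m\leq4N_0\delta\tau$.
Dividing by $s$ and letting $s\to0$ then gives $|g'(0)-q|\leq4N_0\delta$, which is \eqref{eq:normal}.

\smallskip\noindent
\emph{Step 4. Conclusion.}
Since $t$ was arbitrary, \eqref{eq:tangential} and \eqref{eq:normal} give $|u-\Phi-g'(0)d|\leq C|x|^{1+\beta/2}$ near the origin.
Together with Step~1, this shows that
\[
|u(x)-u(z)-Du(z)\cdot(x-z)|\leq C|x-z|^{1+\beta/2}\quad(x\in\overline\Omega,\ z\in\partial\Omega).
\]
Subtracting the tangent plane at $z$ and using Lemma~\ref{lem:gradient} on $B_{d(x)}(x)$, we obtain
\[
|Du(x)-Du(z)|\leq Cd(x)^{\beta/2}\quad\text{whenever }|x-z|\leq2d(x).
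\]
For nearby $z,z'\in\partial\Omega$, the choice $x=z+|z-z'|\nu(z)$ gives $|Du(z)-Du(z')|\leq C|z-z'|^{\beta/2}$.
For distant ones this follows from $|Du|\leq C$.
Passing from $x$ and $y$ to their nearest boundary points now proves \eqref{eq:boundary}.
\end{proof}

\subsection{The global estimate}

For $0<\alpha\leq\beta/2$, define
\[
K_\alpha:=\sup\big\{h^{-1-\alpha}w_h(x):\ x\in\Omega,\ 0<h\leq d(x)\big\}.
\]
By \eqref{eq:boundary}, $u$ differs from its tangent plane at $x$ by at most $C_1d(x)^{1+\alpha}$ on $B_{d(x)}(x)$.
It follows that
\begin{equation}\label{eq:reduction}
w_{d(x)}(x)\leq C_1d(x)^{1+\alpha},\qquad
\|u\|_{C^{1,\alpha}(\overline\Omega)}\leq C(1+K_\alpha).
\end{equation}
For the second inequality, apply Lemma~\ref{lem:morrey} with $R=d(x)/2$ to this difference when $|x-y|<d(x)/8$, and use \eqref{eq:boundary} for all other pairs $x,y$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
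Normalize $\Lambda=1$.
Since $u\in C^2(\overline\Omega)$, the supremum $K_\alpha$ is attained at some $(x_0,h)$.
Suppose that $K_\alpha\geq1+2C_1$, so that $d(x_0)>h$. Put
\[
a:=K_\alpha h^{1+\alpha},\quad r:=h^\alpha,\quad U:=B_r(x_0)\cap\{d>h\}.
\]
On $\overline U$ we have $w_h\leq a$ and $w_{h/2}\leq a/2$, and \eqref{eq:reduction} gives $w_h\leq a/2$ where $d=h$.
By Lemma~\ref{lem:key},
\[
\int_\Omega(\Delta u)^{1+\varepsilon}\geq cK_\alpha^{1+\varepsilon}h^{\alpha(n+\varepsilon)-\varepsilon}\geq cK_\alpha^{1+\varepsilon},
\]
because $h\leq\operatorname{diam}\Omega$ and its exponent is nonpositive.
The theorem follows from \eqref{eq:reduction}.
\end{proof}

\section{Global \texorpdfstring{$W^{2,1+\varepsilon}$}{W2,1+epsilon} estimates}\label{sec:sobolev}

We reverse the order used in \cite{Lyu}: the H\"older estimate comes first, and higher integrability is deduced from it.

\subsection{The three-point maximum principle}

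The test function and the variations in the next proof are those of Hung-Liu-Trudinger \cite[Section~2]{HLT}, who treat Dini densities.
Proposition~\ref{prop:boundary} lets us drop their localization term, and a power profile with small exponent absorbs a bounded oscillation of $f$.

\begin{proposition}\label{prop:holder}
Under the hypotheses of Theorem~\ref{thm:sobolev}, $\|u\|_{C^{1,\gamma}(\overline\Omega)}\leq C$.
\end{proposition}

\begin{proof}
Let $\omega(\ell):=K\ell^\gamma$ with $K$ large.
Consider segments $[z,y]\subset\overline\Omega$ with $y=x+se$, $z=x-te$, $|e|=1$, and $s,t>0$. Put $\ell:=s+t$ and
\[
Z:=\frac{st}\ell\Big(\frac{u(y)-u(x)}s-\frac{u(x)-u(z)}t-\omega(\ell)\Big).
\]
If $Z\leq0$ always, then taking $s=t$ and averaging gives $K_\gamma\leq K$, and \eqref{eq:reduction} finishes the proof.
Otherwise, since $Z\leq C\min\{s,t\}$, it attains a positive maximum $Z_0$.
For large $K$, \eqref{eq:boundary} gives $Z\leq0$ on segments that meet $\partial\Omega$, so the maximizing segment lies in $\Omega$.
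At this configuration,
\[
F(x,e,s,t):=tu(y)+su(z)-\ell\big(u(x)+Z_0\big)-st\,\omega(\ell)
\]
has an interior maximum equal to zero.

Varying $e$ shows that $Du(y)-Du(z)$ is parallel to $e$.
The identity $sF_s+tF_t-F=0$ then gives
\begin{equation}\label{eq:jump}
Du(y)-Du(z)=(\omega+\ell\omega')e.
\end{equation}
From $F_{ss},F_{tt}\leq0$ and $\omega''\leq0$, we get $u_{ee}(y),u_{ee}(z)\leq2\omega'$.
Put
\[
H:=\frac{tD^2u(y)+sD^2u(z)}\ell\in\Gamma_2,\quad \mu:=2K\ell^{\gamma-1}.
\]
Then $H_{ee}\leq\gamma\mu$, and $\sigma_2[H]\geq\lambda$ by concavity.

Let $\mathcal R:=I-2e\otimes e$, and move $(x,y,z)$ to $(x+\xi,y+\mathcal R\xi,z+\mathcal R\xi)$.
This fixes $e$ and $\ell$ and replaces $(s,t)$ by $(s-2\xi\cdot e,t+2\xi\cdot e)$.
By \eqref{eq:jump}, the quadratic part of $F$ in $\xi$ is
\[
\frac\ell2\,\xi^T\big(\mathcal RH\mathcal R-D^2u(x)\big)\xi+2(\omega-\ell\omega')(\xi\cdot e)^2.
\]
It is nonpositive and $\gamma\leq1/2$, so $D^2u(x)\geq\mathcal RH\mathcal R+\mu\,e\otimes e$.
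With $p:=\tr H-H_{ee}>0$, it follows that $\Lambda\geq\sigma_2[H]+\mu p\geq\mu p$. Therefore
\[
2\lambda\leq(\tr H)^2-H_{ee}^2=p^2+2pH_{ee}
\leq\frac{\Lambda^2}{\mu^2}+2\gamma\Lambda\leq\frac{\Lambda^2}{\mu^2}+\lambda.
\]
Since $\mu\geq2K(\operatorname{diam}\Omega)^{\gamma-1}$, this fails for large $K$.
\end{proof}

\subsection{The obstacle problem}

We use the following classical fact.
If $\phi\in C^2(\mathbb R^n)$ has a continuous superharmonic majorant, then it has a least one, $V$.
Moreover, $V\in W^{2,p}_{\mathrm{loc}}$ for every $p<\infty$, and $V$ is harmonic in $\{V>\phi\}$.
Indeed, the solutions $V_R$ of the obstacle problems in $B_R$ with boundary values $\phi$ are least supersolutions and satisfy $\min\{\Delta\phi,0\}\leq\Delta V_R\leq0$ \cite[Chapters~II and~IV]{KS}; their increasing limit is $V$.

Obstacle problems have recently served as substitutes for the Calder\'on-Zygmund decomposition; see, for example, Spector-Stockdale \cite{SS} and De Filippis-Kuusi-Mingione \cite{DKM}.
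The point here is that this truncation preserves admissibility.
Testing a mixed Hessian of $u$ and an admissible majorant against a cutoff follows Lyu's proof of $W^{2,1}$ regularity \cite[Section~2]{LyuK}, where the majorant is built from mollifications.
The tail inequality is integrated as in \cite[Appendix~A]{Lyu}.

\begin{proposition}\label{prop:local}
Let $0<\gamma<1$, and let $u\in C^2(B_2)$ be $2$-admissible with
\[
\|u\|_{C^{1,\gamma}(B_2)}\leq1,\quad 0<\lambda\leq\sigma_2[D^2u]\leq\Lambda\leq1.
\]
Put $\delta:=\lambda/(4\Lambda)$. If $0<\varepsilon\leq\min\{\gamma/2,\delta^2/4\}$, then
\[
\int_{B_{1/2}}(\Delta u)^{1+\varepsilon}\leq C(n,\gamma)\Lambda^{-\varepsilon/\gamma}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Truncation.}
Let $q:=2|x|^2-4$, and let $\chi$ be smooth and convex with $\chi(t)=\max\{t,0\}$ for $|t|\geq1$.
Replace $u$ by $q+\chi(u-q)$, extended by $q$ outside $B_2$.
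This leaves $u$ unchanged in $B_1$.
The new Hessian is a convex combination of the old one and $4I$, plus a nonnegative matrix.
Thus $u$ is now $2$-admissible in $\mathbb R^n$, and $\|u-q\|_{C^{1,\gamma}(\mathbb R^n)}\leq C$.
By Taylor's formula and the divergence theorem, there is $C_0\geq1$ with
\[
0\leq u_h-u\leq C_0h^{1+\gamma},\quad \Delta u_h\leq C_0h^{\gamma-1}\quad(0<h\leq1).
\]

For $P\geq C_0$, let $v$ be the least continuous majorant of $u$ with $\Delta v\leq P$.
It exists by the fact above, applied to $u-P|x|^2/(2n)$, since $u_h$ is a competitor when $C_0h^{\gamma-1}=P$.
For this $h$ we have $h\leq C_0/P$, so
\begin{equation}\label{eq:gap}
0\leq v-u\leq CP^{-1-\gamma}.
\end{equation}
On $E:=\{v>u\}$ we have $\Delta v=P$.
Almost everywhere outside $E$ we have $D^2v=D^2u$, and hence $\Delta u\leq P$.

\smallskip\noindent
\emph{Step 2. Admissibility.}
Fix $H\in\Gamma_2$. Then $T[H]>0$, and $u$ is a subsolution of the constant-coefficient operator $\langle H,D^2\,\cdot\,\rangle$.
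Let $\mathcal M_r$ denote averaging over the ellipsoids $x+T[H]^{1/2}B_r$.
The mean value inequality gives $\mathcal M_rv\geq\mathcal M_ru\geq u$, and $\Delta\mathcal M_rv\leq P$.
By minimality, $\mathcal M_rv\geq v$ for all $r$, so $\langle H,D^2v\rangle\geq0$ almost everywhere.
The form $\langle\cdot,\cdot\rangle$ is Lorentzian, and its forward cone $\overline\Gamma_2$ is self-dual.
Letting $H$ range over a countable dense subset of $\Gamma_2$, we conclude that $D^2v\in\overline\Gamma_2$ almost everywhere.

\smallskip\noindent
\emph{Step 3. The tail.}
Take $\eta\in C_c^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/2}$, and put $d\mu:=\eta\,dx$.
The matrix $T[D^2u]$ is divergence free in distributions, and its norm is at most $C\Delta u$, where $\int_{B_1}\Delta u\leq C$.
Two integrations by parts, \eqref{eq:gap}, and \eqref{eq:cone} therefore give
\begin{gather*}
\int_E(\Delta u-P)\,d\mu=-\int(v-u)\Delta\eta\leq CP^{-1-\gamma},\\
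\int_E\Big(\frac{\lambda P}{\Delta u}-2\Lambda\Big)d\mu
\leq\int\eta\,\langle D^2u,D^2v-D^2u\rangle
=\int(v-u)\langle D^2u,D^2\eta\rangle\leq CP^{-1-\gamma}.
\end{gather*}
The function $\lambda P/\Delta u-2\Lambda$ is at least $2\Lambda$ where $\Delta u\leq\delta P$, and at least $-2\Lambda$ elsewhere.
So the second line gives $\mu(E)\leq2\mu\{\Delta u>\delta P\}+C\Lambda^{-1}P^{-1-\gamma}$, and then the first gives
\[
\int_{\{\Delta u>P\}}\Delta u\,d\mu\leq2P\mu\{\Delta u>\delta P\}+C\Lambda^{-1}P^{-\gamma}.
\]
Integrate against $\varepsilon P^{\varepsilon-1}dP$ over $P\geq P_0:=C_0\Lambda^{-1/\gamma}$. Since $\varepsilon\leq\gamma/2$, we obtain
\[
\int(\Delta u)^{1+\varepsilon}d\mu\leq\frac{2\varepsilon}{\delta^2}\int(\Delta u)^{1+\varepsilon}d\mu+CP_0^\varepsilon.
\]
The integral is finite and $2\varepsilon/\delta^2\leq1/2$, so the proposition follows.
\end{proof}

\subsection{Global integrability}

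\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
For $x\in\Omega$, put $r:=d(x)/2$, $M:=C_2r^{\gamma-1}$, and
\[
\widehat u(y):=\frac{u(x+ry)-u(x)-rDu(x)\cdot y}{Mr^2}.
\]
By Proposition~\ref{prop:holder}, a large fixed $C_2$ ensures that $\|\widehat u\|_{C^{1,\gamma}(B_2)}\leq1$ and $M\geq1+\sqrt\Lambda$.
The density of $\widehat u$ lies between $\lambda/M^2$ and $\Lambda/M^2$, so Proposition~\ref{prop:local} applies with $\varepsilon=\gamma^2/16$. It gives
\[
d(x)^{-n}\int_{B_{d(x)/4}(x)}(\Delta u)^{1+\varepsilon}
\leq CM^{1+\varepsilon+2\varepsilon/\gamma}\leq CM^{1+\gamma}\leq Cd(x)^{\gamma^2-1}.
\]
If $|x-y|<d(y)/5$, then $y\in B_{d(x)/4}(x)$ and $d(x)\leq2d(y)$.
Integrating in $x$ and using Fubini's theorem, we find
\[
\int_\Omega(\Delta u)^{1+\varepsilon}\leq C\int_\Omega d^{\gamma^2-1}\leq C.
\]
Admissibility gives $|D^2u|\leq\Delta u$, and Proposition~\ref{prop:holder} supplies the remaining bounds.
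\end{proof}

\end{document}
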